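\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{keyexample}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{structure}{Structure of paper}
\newtheorem*{conventions}{Conventions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
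\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\wSh}{\mathbf{Sh}^{w}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Mirror symmetry for schobers from flops]
{A short proof of mirror symmetry for perverse schobers from toric flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Kuwagaki proved homological mirror symmetry for perverse schobers
attached to the $A_1$ surface singularity and to the Atiyah flop. We give a
short proof which treats both cases at once. A convexity estimate shows that
the stalks of sheaves on the mirror side are their sections over open
polyhedra. This identifies both schobers with one diagram of graded modules,
where the schober conditions follow from Koszul complexes. We do not assume the
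coherent-constructible correspondence, or any derived equivalence for the flop.
The proof applies unchanged to the wall crossing for any faithful Calabi--Yau
action of $\C^*$ on $\C^n$ with non-zero weights.
\end{abstract}

\maketitle

\section{Introduction}

Perverse schobers, proposed by Kapranov and Schechtman~\cite{KapSch}, describe
families of categories which degenerate at special points. Mirror symmetry
predicts that a schober of derived categories coming from a flop should match a
schober of Fukaya categories. Donovan and Kuwagaki~\cite{DK} confirmed this in
two basic examples. Their proof starts from mirror symmetry for three toric
stacks, and then builds and compares semiorthogonal decompositions, with
separate geometric input for each example.

\begin{question}
Can the two schobers be computed, and so compared, directly?
\end{question}

In this paper we show that they can. In both examples each schober is generated
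by three objects, and the morphisms between these are spanned by monomials.

\subsection{Background}

\subsubsection*{Spherical pairs}
A schober on a disk with one singular point may be presented as a
\emph{spherical pair}. This is a diagram
$\cP_-\hookrightarrow\cP_0\hookleftarrow\cP_+$ of triangulated categories in
which the two subcategories project isomorphically to each other, as do their
orthogonals: see Section~\ref{sec:schobers}.

\subsubsection*{Mirror symmetry equivalences}
A smooth toric stack $X$ determines a real torus $T$ and a conic Lagrangian
$\Lambda$ in its cotangent bundle $\Omega_T$. The mirror of $X$ is the wrapped
Fukaya category of $\Omega_T$ stopped at $\Lambda^\infty$, the boundary of
$\Lambda$ at infinity. As in~\cite{DK}, homological mirror symmetry means the
composition
\begin{equation}\label{eq:hms}
\cW_{\Lambda^\infty}(\Omega_T)\;\simeq\;\wSh_\Lambda(T)^{\op}
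\;\simeq\;D(X)^{\op}\;\simeq\;D(X)
\end{equation}
given by the equivalence of Ganatra--Pardon--Shende~\cite{GPS}, the
coherent-constructible functor $\kappa_X$ of~\cite{FLTZ,Kuw}, and the derived
dual.

\subsection{Results}
We consider diagrams $X_-\xleftarrow{\,p_-\,}X_B\xrightarrow{\,p_+\,}X_+$. Those
studied in~\cite{DK} are the following.

\begin{keyexample}\label{ex:surface}
The stacks $X_-=[\C^2/\Z_2]$ and $X_+=\Tot\cO_{\mathbb P^1}(-2)$ resolve the
$A_1$ singularity, and $X_B=[\Tot\cO_{\mathbb P^1}(-1)/\Z_2]$.
\end{keyexample}

\begin{keyexample}\label{ex:threefold}
The varieties $X_\pm$ are the small resolutions of the conifold, and $X_B$ is
their common blowup.
\end{keyexample}

More generally, in Section~\ref{sec:geometry} we attach such a diagram to any
vector $w=(w_1,\dots,w_n)$ of non-zero integers with sum $0$ and greatest common
divisor~$1$. The examples are $w=(1,1,-2)$ and $w=(1,1,-1,-1)$. Write
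$\Lambda_\pm$ for the skeleta of $X_\pm$, and $\cP_0\subset D(X_B)$ for the
triangulated subcategory generated by $p_-^*D(X_-)$ and $p_+^*D(X_+)$.

\begin{keytheorem}\label{thm:main}
For Examples~\ref{ex:surface} and~\ref{ex:threefold}, and for every $w$ as
above, the following hold.
\begin{enumerate}
\item[(i)] There are spherical pairs
\begin{gather}
\cW_{\Lambda_-^\infty}(\Omega_T)\;\hookrightarrow\;
\cW_{\Lambda_-^\infty\cup\Lambda_+^\infty}(\Omega_T)\;\hookleftarrow\;
\cW_{\Lambda_+^\infty}(\Omega_T),\tag{A}\label{A}\\
D(X_-)\;\hookrightarrow\;\cP_0\;\hookleftarrow\;D(X_+).\tag{B}\label{B}
\end{gather}
The embeddings in \eqref{A} come from inclusions of categories of sheaves, and
those in \eqref{B} are $p_\pm^*$.
\item[(ii)] These spherical pairs are equivalent. The equivalence is
\eqref{eq:hms} on the outer terms. On the middle term it is the same
composition, formed with the restriction of $\kappa_{X_B}$ to $\cP_0$.
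\end{enumerate}
\end{keytheorem}

For the two examples this is the main theorem of~\cite{DK}.

\subsection{Method of proof}
Let $S=\C[z_1,\dots,z_n]$ with $\deg z_i=w_i$, and let $\eta$ be the sum of the
positive weights, so that $\eta=2$ in both examples. Inside the bounded derived
category of finitely generated graded $S$-modules, take the thick subcategories
\begin{equation}\tag{G}\label{G}
\cG_-\;\hookrightarrow\;\cG_0\;\hookleftarrow\;\cG_+
\end{equation}
generated by the modules $S(k)$ with $k$ in the respective sets
\[
W_-=\{1-\eta,\dots,0\},\qquad W_0=W_-\cup W_+,\qquad W_+=\{0,\dots,\eta-1\}.
\]
There are three steps.
\begin{enumerate}
\item Koszul complexes show that \eqref{G} is a spherical pair.
\item The cohomology of line bundles identifies \eqref{B} with \eqref{G}.
\item Constant sheaves on open polyhedra identify \eqref{G} with
\begin{equation}\tag{C}\label{C}
\wSh_{\Lambda_-}(T)\;\hookrightarrow\;\wSh_{\Lambda_-\cup\Lambda_+}(T)
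\;\hookleftarrow\;\wSh_{\Lambda_+}(T).
\end{equation}
\end{enumerate}
A \v Cech complex then shows that the resulting functors are the standard ones.

The main point is Lemma~\ref{lem:stalk}. Every point $y$ of the universal cover
of $T$ lies in an open polyhedron over which all covectors of
$\Lambda_-\cup\Lambda_+$ point weakly towards $y$. Sections over this polyhedron
therefore compute the stalk at $y$. This gives compactness, generation and the
morphism spaces for the middle term of \eqref{C} simultaneously.

Apart from the theorem of~\cite{GPS}, which is how Fukaya categories enter the
statement, we use only tilting and basic properties of microsupport. The
argument of~\cite{DK} also relies on the coherent-constructible correspondence
and its functoriality, microlocal skyscrapers, Orlov's blowup formula, the
equivalences of Bondal--Orlov and Bridgeland--King--Reid, and the window theorem
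for variation of GIT. None of these is needed here.

\subsection{Related work}
The closest work is that of Hanlon, Hicks and Huang~\cite{HHH}. In our two
examples $\cP_0$ is a Cox category in the sense of Ballard et al.~\cite{Cox},
and \cite{HHH} gives three proofs of mirror symmetry for all Cox categories,
hence of an equivalence between the middle terms of \eqref{A} and \eqref{B}. One
proof uses toric mirror symmetry and a partial adjoint to stop removal, and is
compatible with the outer terms. The other two match tilting objects. They use
the tilting theorem of~\cite{Cox}, together with either the exit path theory of
Favero--Huang~\cite{FH} and a comparison of skeleta, or a cofinal wrapping and a
Floer computation. That paper also remarks on translations into sheaf theory.

We follow the same plan of matching tilting objects, and our line bundles are
those of~\cite{Cox}. Our setting is narrower, and our contribution is the
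brevity of the argument. Lemma~\ref{lem:stalk} takes the place of the exit path
or Floer theory, and a local argument at one point
(Proposition~\ref{prop:Aside}) takes the place of toric mirror symmetry for the
outer terms.

The link between points of $T$ and line bundles is due to Bondal~\cite{Bon}.
Zhou~\cite{Zhou1}, following a suggestion of Treumann, corepresented stalks by
non-characteristic deformation of twisted polytope sheaves for a fixed fan: see
also~\cite{FH2,BH}. Lemma~\ref{lem:stalk} is a version of this idea which does
not refer to the cones of a fan, and so applies to a union of skeleta. Our use of
Koszul complexes comes from the theory of windows~\cite{Seg,HLS}, which was
applied to schobers in~\cite{Don,SVdB} and to mirror skeleta in~\cite{Zhou2,HZ}.
The criterion in Lemma~\ref{lem:periodic} comes from~\cite{HLS,BB}; see
also~\cite{Bar}.

\begin{structure}
In \S\ref{sec:example} we illustrate the proof in the surface case. In
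\S\ref{sec:prelim} we state the facts we use. In \S\ref{sec:constructions} we
carry out the three steps, and in \S\ref{sec:mirror} we deduce
Theorem~\ref{thm:main}.
\end{structure}

\begin{conventions}
Categories and functors are $\C$-linear and dg (or $A_\infty$). We write $D$ for
the bounded derived category of coherent sheaves, and $\cW$ for the
idempotent-complete derived wrapped Fukaya category. Replacing $w$ by $-w$
exchanges the signs $\pm$, so we often give a proof for one sign only.
\end{conventions}

\section{Surface example}\label{sec:example}

This section is not used later. Take $w=(1,1,-2)$, so that $T$ is the
$(x_1,x_2)$-plane modulo the lattice of integer points with $x_1+x_2$ even. The
modules $S(-1)$, $S$, $S(1)$ correspond to sheaves $\Theta_{-1}$, $\Theta_0$,
$\Theta_1$ on $T$, obtained by pushing forward the constant sheaves on
\[
\{x_1>1,\ x_2>0\},\qquad \{x_1>0,\ x_2>0\},\qquad
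\{x_1>-1,\ x_2>0,\ x_1+x_2>0\}.
\]
The second region is a quadrant with its corner in the lattice, and its outward
conormals lie in both skeleta. The first has its corner off the lattice, which
only $\Lambda_-$ allows. The third has a diagonal edge, which only $\Lambda_+$
allows. Diagram \eqref{C} turns out to consist of the categories generated by
\[
\{\Theta_{-1},\Theta_0\}\;\subset\;\{\Theta_{-1},\Theta_0,\Theta_1\}
\;\supset\;\{\Theta_0,\Theta_1\}.
\]
The Koszul complex $\Theta_{-1}\to\Theta_0^{\oplus2}\to\Theta_1$ on $z_1,z_2$
generates both the right orthogonal of the left term and the left orthogonal of
the right term. The Koszul complex $\Theta_1\to\Theta_{-1}$ on $z_3$ generates
the other two orthogonals. This symmetry gives the schober conditions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perverse schobers}\label{sec:schobers}
Let $\cA$ and $\cB$ be thick subcategories of an idempotent-complete
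triangulated category, with $\RHom(\cB,\cA)=0$. Write $\langle\cA,\cB\rangle$
for the triangulated subcategory they generate. Each of its objects $C$ lies in
a functorial triangle $B\to C\to A$ with $B\in\cB$ and $A\in\cA$, and each of
the two projections is the Verdier quotient by the other component. The category
$\langle\cA,\cB\rangle$ is again thick, because an idempotent of $C$ splits the
arrow $B\to C$ into a direct sum.

\begin{definition}[\cite{KapSch}]
A \emph{spherical pair} consists of admissible subcategories
$\cP_\pm\subset\cP_0$, with decompositions
$\langle\cQ_-,\cP_-\rangle=\cP_0=\langle\cQ_+,\cP_+\rangle$, for which the four
functors $\cP_\mp\to\cP_\pm$ and $\cQ_\mp\to\cQ_\pm$ given by inclusion followed
by projection are equivalences.
\end{definition}

Since $\cQ_\pm=\cP_\pm^\perp$, an equivalence of diagrams
$\cP_-\hookrightarrow\cP_0\hookleftarrow\cP_+$ carries all of this structure
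with it.

\begin{lemma}\label{lem:periodic}
If $\langle\cQ_\pm,\cP_\pm\rangle=\cP_0=\langle\cP_\mp,\cQ_\pm\rangle$ for both
signs, then $\cP_\pm\subset\cP_0$ is a spherical pair.
\end{lemma}

\begin{proof}
Each of $\cP_\pm$ occurs on both sides of a decomposition, so is admissible. The
projection to $\cP_\pm$ is the quotient by $\cQ_\pm$, which restricts to an
equivalence on the complementary component $\cP_\mp$. The projection to
$\cQ_\pm$ is the quotient by $\cP_\pm$, which restricts to an equivalence on the
complementary component $\cQ_\mp$.
\end{proof}

\subsection{Tilting}\label{sec:tilting}
A \emph{tilting collection} in an idempotent-complete pretriangulated dg category
is a finite set of objects $G_k$ which generate it as a thick subcategory, with
every $\RHom(G_k,G_l)$ concentrated in degree $0$. We use two standard
facts~\cite{Kel}.
\begin{enumerate}
\item[(T1)] A linear functor between two tilting collections, regarded as
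ordinary categories, extends to the categories they generate, uniquely up to
isomorphism. The extension is fully faithful, or an equivalence, if the original
functor is.
\item[(T2)] In a triangulated category with all direct sums, a set of compact
objects with zero right orthogonal generates the compact objects as a thick
subcategory.
\end{enumerate}

\subsection{Fukaya categories and microlocal sheaf theory}
Let $M$ be a lattice with dual $N$, and let $\pi\colon M_\R\to T=M_\R/M$ be the
projection, so that $\Omega_T=T\times N_\R$. Let $\Lambda\subset\Omega_T$ be a
closed conic subanalytic Lagrangian containing the zero section. Write
$\Sh_\Lambda(T)$ for the derived category of unbounded complexes of sheaves $F$
with microsupport $\ms(F)\subset\Lambda$. It is closed under direct sums of
sheaves~\cite[\S4]{GPS}, and $\wSh_\Lambda(T)$ denotes its compact objects.

\begin{theorem}[{\cite[Theorem~1.1]{GPS}}]\label{thm:GPS}
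There is a canonical equivalence
$\cW_{\Lambda^\infty}(\Omega_T)\simeq\wSh_\Lambda(T)^{\op}$.
\end{theorem}

Write $\C_U$ for the constant sheaf on an open set $U$, extended by zero. We use
two facts about microsupport.
\begin{enumerate}
\item[(M1)] If $U\subset M_\R$ is a non-empty open convex polyhedron, then
$\ms(\C_U)$ is the union of the outward conormal cones at the points of
$\overline U$ \cite[\S\S5.3--5.4]{KS}.
\item[(M2)] Let $U$ be a manifold and $\phi\colon U\to[0,\infty)$ be smooth and
proper. If $d\phi(x)\notin\ms(F)$ whenever $\phi(x)>0$, then
$\RG(U,F)\to\RG(\{\phi<\epsilon\},F)$ is an isomorphism for all $\epsilon>0$.
This is the microlocal Morse lemma \cite[Corollary~5.4.19]{KS}; for unbounded
complexes see~\cite{RS}.
\end{enumerate}

\subsection{The coherent-constructible functor}\label{sec:kappa}
We recall definitions from~\cite{FLTZ,Kuw}, with the shift normalized as
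in~\cite{DK}. Let $X$ be a smooth toric Deligne--Mumford stack with stacky ray
generators $v_i\in N$ and toric divisors $D_i$. For a cone $\sigma$ of its fan,
write $i\in\sigma$ if $v_i$ is one of its generators, and write $j_\sigma$ for
the inclusion of its affine chart. The \emph{FLTZ skeleton} of $X$ is
\[
\bigcup_\sigma\ \pi\{x:\langle v_i,x\rangle\in\Z\text{ for }i\in\sigma\}
\times(-\sigma).
\]
The functor $\kappa_X$, from quasicoherent complexes on $X$ to complexes of
sheaves on $T$, is given on charts by
\begin{equation}\label{eq:kappa}
j_{\sigma*}j_\sigma^*\,\cO\big(-\textstyle\sum a_iD_i\big)\;\longmapsto\;
\pi_!\,\C_{\{x\,:\,\langle v_i,x\rangle>a_i\text{ for }i\in\sigma\}}
\qquad(a_i\in\Z).
\end{equation}
It takes inclusions of the sheaves on the left to the maps induced by inclusions
of open sets, and multiplication by a character $m\in M$ to translation by $m$.
We use nothing else about $\kappa_X$.

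\section{Schober constructions}\label{sec:constructions}

\subsection{Geometry}\label{sec:geometry}
Put $I_\pm=\{i:\pm w_i>0\}$ and $S^\pm=\C[z_i:i\in I_\pm]$, so that
$\sum_{I_+}|w_i|=\eta=\sum_{I_-}|w_i|$. Let $\C^*$ act on $\C^n$ with weights
$w$, and set
\[
X_\pm=\big[\{z\in\C^n: z_i\neq0\text{ for some }i\in I_\pm\}\,/\,\C^*\big].
\]
The module $S(k)$ gives a line bundle $\cO(k)$ on $X_\pm$. The stack $X_\pm$ is
a vector bundle over the weighted projective stack $E_\pm$ with weights $|w_i|$,
$i\in I_\pm$. Set
\[
X_B=\Tot\cO_{E_+\times E_-}(-1,-1),
\]
with homogeneous coordinates $u_1,\dots,u_n$ on the base and $u_0$ on the fibre.
Define $p_\pm$ by $z_i=u_i$ for $i\in I_\pm$ and $z_i=u_0^{|w_i|}u_i$ for
$i\in I_\mp$. Then $p_+^*\cO(k)=\cO(k,0)$ and $p_-^*\cO(k)=\cO(0,-k)$.

\subsubsection*{Toric data}
We have $M=\{m\in\Z^n:w\cdot m=0\}$. The coordinates $x_1,\dots,x_n$ on
$M_\R\subset\R^n$ give vectors $v_i=dx_i\in N$, whose only linear relation is
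$\sum w_iv_i=0$. Put
\[
x_0=\textstyle\sum_{I_+}|w_i|x_i=\sum_{I_-}|w_i|x_i,\qquad v_0=dx_0.
\]
The cones for $X_\pm$ are indexed by the subsets of $\{1,\dots,n\}$ not
containing $I_\pm$. Those for $X_B$ are indexed by the subsets of
$\{0,\dots,n\}$ containing neither $I_+$ nor $I_-$. Thus $\Lambda_\pm$, which we
identify with its lift to $M_\R$, consists of the covectors
$(x,-\sum_{i=1}^n c_iv_i)$ such that
\begin{equation}\label{eq:skeleton}
c_i\geq0,\qquad c_i=0\text{ unless }x_i\in\Z,\qquad
c_i=0\text{ for some }i\in I_\pm.
\end{equation}
Write $\Lambda=\Lambda_-\cup\Lambda_+$ from now on.

\begin{remark}
In the bases of \cite[\S4]{DK}, the vectors $v_1,\dots,v_n$ are
$e_1,\,e_1+2e_2,\,e_1+e_2$ for Example~\ref{ex:surface}, and
$e_1,\,e_2+e_3,\,e_2,\,e_1+e_3$ for Example~\ref{ex:threefold}. For the surface,
\eqref{eq:skeleton} gives the skeleta drawn in \cite[\S2]{DK}. (In the formula
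for $\Lambda_-$ in \S5.2 of the arXiv version, $e_1^\vee$ should be read as
$e_2^\vee$.)
\end{remark}

\subsection{Graded modules}

\begin{proposition}\label{prop:G}
Diagram \eqref{G} is a spherical pair, and $\cG_-$ and $\cG_+$ generate $\cG_0$
as a triangulated category.
\end{proposition}

\begin{proof}
For $0<k<\eta$ put $K_k=S^-(k)$, viewing $S^-$ as $S/(z_i:i\in I_+)$. Its Koszul
resolution has the form
\begin{equation}\label{eq:koszul}
S(k-\eta)\longrightarrow\cdots\longrightarrow S(k),
\end{equation}
where the inner terms are sums of $S(l)$ with $k-\eta<l<k$. So $K_k$ lies in the
triangulated category generated by $\cG_\pm$. The resolution is self-dual, and
we have
\[
\RHom(S(l),K_k)=S^-_{k-l},\qquad
\RHom(K_k,S(l))=S^-_{l-k+\eta}\big[-|I_+|\big].
\]
As $S^-$ lives in degrees $\leq0$, the first vanishes for $l<k$ and the second
for $l>k-\eta$. By the first formula and \eqref{eq:koszul}, $\RHom(K_l,K_k)$ is
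$0$ for $l<k$ and $\C$ for $l=k$. So the $K_k$ form an exceptional collection,
and the triangulated category $\cQ_-$ which they generate is thick. The two
vanishing statements also give
\[
\RHom(\cG_-,\cQ_-)=0=\RHom(\cQ_-,\cG_+).
\]
By \eqref{eq:koszul}, the category $\langle\cQ_-,\cG_-\rangle$ contains
$S(1),\dots,S(\eta-1)$ in turn, and $\langle\cG_+,\cQ_-\rangle$ contains
$S(-1),\dots,S(1-\eta)$ in turn. Both are thick, so both equal $\cG_0$. This
proves the second claim. Exchanging signs gives $\cQ_+$, and
Lemma~\ref{lem:periodic} proves the first.
\end{proof}

\subsection{B-side constructions}
For $k\in W_\pm$ put $L_k=p_\pm^*\cO(k)$. Thus
$L_k=\cO(\max(k,0),\max(-k,0))$ for all $k\in W_0$.

\begin{proposition}\label{prop:Bside}
Sending $S(k)$ to $\cO(k)$ on $X_\pm$, and to $L_k$ on $X_B$, gives an
equivalence from \eqref{G} to \eqref{B}.
\end{proposition}

\begin{proof}
The cohomology of $\cO_{E_\pm}(r)$ has a basis of Laurent monomials of degree
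$r$ whose exponents are all non-negative or all negative. The second kind have
degree at most $-\eta$, so $\RG(E_\pm,\cO(r))=S^\pm_{\pm r}$ for $r>-\eta$.
Pushing forward to $E_+$ and to $E_+\times E_-$, we get for $r,s>-\eta$
\[
\RG(X_+,\cO(r))=\bigoplus_{d\geq0}S^+_{r+d}\otimes S^-_{-d},\qquad
\RG(X_B,\cO(r,s))=\bigoplus_{d\geq0}S^+_{r+d}\otimes S^-_{-s-d}.
\]
The first sum is $S_r$. The second is $S_{r-s}$ provided $\min(r,s)\leq0$, since
the missing terms with $d<0$ then vanish.

The two degrees of $L_k$ lie in $[0,\eta)$, and one is non-decreasing in $k$
while the other is non-increasing. So the computation applies to
$L_k^{-1}\otimes L_l$, and
\[
\RHom_{X_\pm}(\cO(k),\cO(l))=S_{l-k}\quad(k,l\in W_\pm),\qquad
\RHom(L_k,L_l)=S_{l-k}\quad(k,l\in W_0).
\]
The last identification is the substitution $u_0\mapsto1$, $u_i\mapsto z_i$, so
it respects composition and the functors $p_\pm^*$.

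Every coherent sheaf on $X_\pm$ comes from a finitely generated graded
$S$-module, so by the syzygy theorem the $\cO(k)$ with $k\in\Z$ generate
$D(X_\pm)$ as a thick subcategory. The complex \eqref{eq:koszul} is exact on
$X_+$ for every $k\in\Z$, so any $\eta$ consecutive twists suffice, and likewise
on $X_-$. By (T1) we get equivalences $\cG_\pm\simeq D(X_\pm)$ and a compatible
embedding $\cG_0\hookrightarrow D(X_B)$. Its image is $\cP_0$ by the second claim
of Proposition~\ref{prop:G}.
\end{proof}

\subsection{A-side constructions}
For $a\in\Z^n$ and $k=-w\cdot a$, put
\[
U_a=\{x\in M_\R: x_i>a_i\text{ for }1\leq i\leq n\},\qquad
\Theta_k=\pi_!\,\C_{U_a}.
\]
The set $U_a$ is non-empty because $(1,\dots,1)\in M$. Every integer $k$ occurs,
and determines $a$ up to translation by $M$, so $\Theta_k$ is well defined.
Writing $\tilde F=\pi^{-1}F$, we have
\begin{equation}\label{eq:adjunction}
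\tilde\Theta_k=\bigoplus_{-w\cdot a=k}\C_{U_a},\qquad
\RHom(\Theta_k,F)=\RG(U_a,\tilde F).
\end{equation}

For $y\in M_\R$, let $a(y)$ be the integer vector $a$ with $a_i<y_i\leq a_i+1$,
and put $k(y)=-w\cdot a(y)$. Then $k(y)=w\cdot(y-a(y))$ is a difference of two
numbers in $(0,\eta]$, so it lies in $W_0$. Conversely, if $k=-w\cdot a$ lies in
$W_0$, then $a=a(y)$ for the point of $M_\R$ with
$y_i=a_i+\frac12\pm\frac{k}{2\eta}$ for $i\in I_\pm$.

\begin{lemma}\label{lem:stalk}
For $F\in\Sh_\Lambda(T)$ and $y\in M_\R$, the natural map
\[
\RHom(\Theta_{k(y)},F)=\RG(U_{a(y)},\tilde F)\longrightarrow\tilde F_y
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Put $a=a(y)$. Take $(x,\xi)\in\Lambda$ with $x\in U_a$, and write
$\xi=-\sum c_iv_i$ as in \eqref{eq:skeleton}. If $c_i\neq0$ then $x_i$ is an
integer greater than $a_i$, so $x_i\geq y_i$. Hence
$\langle\xi,x-y\rangle\leq0$.

On the other hand, the function
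\[
\phi(x)=\sum_{i=1}^n\frac{(x_i-y_i)^2}{x_i-a_i}
\]
on $U_a$ is smooth, proper and convex, and vanishes only at $y$. By convexity
$\langle d\phi(x),x-y\rangle\geq\phi(x)>0$ for $x\neq y$, so
$d\phi(x)\notin\Lambda$. The sets $\{\phi<\epsilon\}$ form a basis of
neighbourhoods of $y$, and (M2) gives the result.
\end{proof}

\begin{lemma}\label{lem:ss}
If $k\in W_\pm$ then $\ms(\Theta_k)\subset\Lambda_\pm$.
\end{lemma}

\begin{proof}
Let $k=-w\cdot a\geq0$. By \eqref{eq:adjunction} it is enough to treat
$\C_{U_a}$. By (M1) its microsupport consists of covectors $(x,-\sum c_iv_i)$
with $x_i\geq a_i$, $c_i\geq0$, and $c_i=0$ unless $x_i=a_i$. If $x_i>a_i$ for
some $i\in I_+$, such a covector lies in $\Lambda_+$. Otherwise
\[
0\leq k=w\cdot(x-a)=-\textstyle\sum_{I_-}|w_i|(x_i-a_i),
\]
which forces $x=a$. All the $x_i$ are then integers. Subtracting
$\min_{I_+}(c_i/w_i)$ times $w$ from $c$ does not change the covector, and makes
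\eqref{eq:skeleton} hold.
\end{proof}

\begin{proposition}\label{prop:Aside}
We have $\wSh_{\Lambda_\pm}(T)\subset\wSh_\Lambda(T)$, and sending $S(k)$ to
$\Theta_k$ gives an equivalence from \eqref{G} to the diagram of inclusions
\eqref{C}.
\end{proposition}

\begin{proof}
\emph{Morphisms.} Let $k,l\in W_0$. Choose $y$ with $k(y)=k$, and put $a=a(y)$.
By the two lemmas and \eqref{eq:adjunction},
\[
\RHom(\Theta_k,\Theta_l)=\bigoplus_{-w\cdot b=l}(\C_{U_b})_y.
\]
Now $y\in U_b$ exactly when $b_i\leq a_i$ for all $i$, and the corresponding
morphism is induced by the inclusion $U_a\subset U_b$. Label it by the monomial
$z^{a-b}$. This gives $\RHom(\Theta_k,\Theta_l)=S_{l-k}$, and composing
inclusions multiplies monomials.

\emph{The middle term.} By the two lemmas, the $\Theta_k$ with $k\in W_0$ lie in
$\Sh_\Lambda(T)$ and corepresent exactly the stalk functors. Stalks commute with
direct sums and detect the zero object. So by (T2) these $\Theta_k$ form a
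tilting collection in $\wSh_\Lambda(T)$.

\emph{The outer terms.} In the same way, the $\Theta_k$ with $k\in W_+$ are
compact objects of $\Sh_{\Lambda_+}(T)$. We show that their right orthogonal is
zero. Given $F\neq0$ in $\Sh_{\Lambda_+}(T)$, take the largest $k\in W_0$ with
$V=\RHom(\Theta_k,F)\neq0$, and suppose that $k<0$. Write $k=-w\cdot a$, and
define $y\in M_\R$ by
\[
y_i=a_i\quad(i\in I_+),\qquad y_i=a_i-k/\eta\in(a_i,a_i+1)\quad(i\in I_-).
\]
Let $x$ be close to $y$. If $x\in U_a$ then $a(x)=a$, so $V\to\tilde F_x$ is an
isomorphism. If not, $a(x)$ is obtained from $a$ by lowering some entries
indexed by $I_+$, so $k(x)>k$ and $\tilde F_x=0$. Hence the evaluation map
$V\otimes\C_{U_a}\to\tilde F$ is an isomorphism near $y$. By (M1), the covector
$(y,-\sum_{I_+}v_i)$ lies in $\ms(\tilde F)$. But $y_i$ is an integer only for
$i\in I_+$, and the $v_i$ with $i\in I_+$ are linearly independent, so by
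\eqref{eq:skeleton} this covector is not in $\Lambda_+$. This contradiction
shows that $k\in W_+$.

By (T2), the $\Theta_k$ with $k\in W_\pm$ form a tilting collection in
$\wSh_{\Lambda_\pm}(T)$. This gives the inclusions, and (T1) gives the
equivalence.
\end{proof}

\section{Mirror equivalences}\label{sec:mirror}

Propositions~\ref{prop:Bside} and~\ref{prop:Aside} give an equivalence from
\eqref{B} to \eqref{C}. It remains to check that it is the one named in
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:kappa}
This equivalence is given by $\kappa_{X_\pm}$ on $D(X_\pm)$, and by
$\kappa_{X_B}$ on $\cP_0$.
\end{proposition}

\begin{proof}
By (T1) it is enough to compare the functors on the tilting collections. Let
$k=-w\cdot a\in W_+$. On $X_+$, multiplication by $z^a$ identifies $\cO(k)$ with
$\cO(-\sum a_iD_i)$, where $D_i=\{z_i=0\}$, and the monomials $z^{a-b}$ become
inclusions. Take the \v Cech resolution for the charts $\{z_i\neq0\}$,
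$i\in I_+$. By \eqref{eq:kappa}, $\kappa_{X_+}$ sends it to $\pi_!C_a$, where
$C_a$ is the \v Cech complex with terms
\[
\C_{\{x\,:\,x_i>a_i\text{ for }i\notin J\}},\qquad
\varnothing\neq J\subset I_+.
\]
Fix $x\in M_\R$ and put $Z=\{i:x_i\leq a_i\}$. The stalk of $C_a$ at $x$ has one
basis vector for each non-empty $J$ with $Z\subset J\subset I_+$. Its cohomology
is $\C$ in degree $0$ if $Z=\varnothing$, and is otherwise zero unless $Z=I_+$.
The last case would give $k=w\cdot(x-a)<0$, so does not occur. Thus the natural
map $\C_{U_a}\to C_a$ is a quasi-isomorphism. It commutes with inclusions and
translations, so $\kappa_{X_+}\cO(k)\cong\Theta_k$ compatibly with monomials.

On $X_B$, let $k=-w\cdot a\in W_0$ and let $a_0$ be the larger of the two sums
$\sum_{I_\pm}|w_i|a_i$. Multiplication by $u_0^{a_0}u^a$ identifies $L_k$ with
$\cO(-\sum_{i=0}^na_iD_i)$, where $D_i=\{u_i=0\}$. Use the double \v Cech
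resolution for the two covers indexed by $I_+$ and $I_-$, and allow the index
$0$ in $Z$. The stalk at $x$ vanishes if $0\in Z$. Otherwise it is the tensor
product of two complexes as above, for the subsets $Z\cap I_\pm\subset I_\pm$,
and these subsets are proper because $Z\supset I_\pm$ would give $x_0\leq a_0$.
So again there is cohomology only when $Z=\varnothing$, which holds exactly on
$U_a$. As before, $\kappa_{X_B}L_k\cong\Theta_k$ compatibly with monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Diagram \eqref{B} is a spherical pair by Propositions~\ref{prop:G}
and~\ref{prop:Bside}. As in~\cite{DK}, define the embeddings in \eqref{A} by
applying Theorem~\ref{thm:GPS} to the inclusions \eqref{C}. The derived dual
$R\mathcal{H}om(-,\cO)$ commutes with $p_\pm^*$, so it preserves $\cP_0$ and
identifies \eqref{B} with its opposite. We obtain equivalences of diagrams
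\[
\eqref{A}\;\simeq\;\eqref{C}^{\op}\;\simeq\;\eqref{B}^{\op}\;\simeq\;\eqref{B}.
\]
Hence \eqref{A} is a spherical pair equivalent to \eqref{B}, and by
Proposition~\ref{prop:kappa} the equivalence is the one stated.
\end{proof}

\end{document}
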